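\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{que*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\bd}{\partial\widetilde S}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pscr}{\mathscr P}

\title[Tropical rank and limits of Hitchin representations]{Geodesic currents of finite tropical rank\\ and limits of Hitchin representations}
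\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent
\textbf{Abstract:} A geodesic current that is a limit of Hitchin representations into $\PSL(d,\Rbb)$ has tropical rank at most $d$. Reid asked whether the converse holds, as it does for $d=2$ by Bonahon's description of the Thurston boundary. We answer this question in every dimension. For $d=3$ the converse is true, which gives an intrinsic characterization of the limit currents of convex projective structures on a closed surface. For every $d\geq4$ it is false on every closed surface of genus at least two, and it remains false after passing to finite covers and allowing representations of dimension up to $2d-3$.
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a closed, connected, oriented surface $S$ of genus at least two, with fundamental group $\Gamma$. Thurston \cite{Thu} compactified the Teichm\"uller space of $S$ by projective measured laminations. Two classical theorems recognize these boundary points without reference to a sequence of hyperbolic metrics. By Skora \cite{Sko}, they are the minimal actions of $\Gamma$ on $\Rbb$-trees with cyclic arc stabilizers. By Bonahon \cite{Bon}, they are the geodesic currents with no self-intersection.

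The \emph{Hitchin component} $\Hit_d(S)$ is the component of the $\PSL(d,\Rbb)$-character variety of $\Gamma$ that contains Teichm\"uller space, embedded by the irreducible representation of $\PSL(2,\Rbb)$ \cite{Hit}. Fock and Goncharov \cite{FG} and Labourie \cite{Lab1} attached to each $\rho\in\Hit_d(S)$ an equivariant positive curve of flags, parametrized by the circle at infinity $\bd$. For $d=3$, the Hitchin component is the space of convex projective structures on $S$ \cite{CG}.

Parreau \cite{Par1} compactified $\Hit_d(S)$ by length spectra of actions on Euclidean buildings. Positivity has since been used to study the limiting configurations in these buildings by Le \cite{Le}, Parreau \cite{Par2} and Martone \cite{Mar}, and limits of currents were studied by Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}. In this paper we consider the recognition problem: given a current, can one tell whether it is a limit?

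Let us make this precise. For $x,y\in\bd$, choose a vector $v_y$ spanning the line of the flag at $y$, and a covector $\varphi_x$ whose kernel is the hyperplane of the flag at $x$. The cross ratios of the function
\[
u_\rho(x,y)=\log|\varphi_x(v_y)|
\]
define a $\Gamma$-invariant measure $\mu_\rho$ on the space of oriented geodesics of $\widetilde S$, the \emph{Liouville current} of $\rho$ \cite{Lab2,BCLS,MZ}. A non-zero current $\mu$ is a \emph{limit current in dimension $d$} if $\mu=\lim\mu_{\rho_n}/t_n$ for some $\rho_n\in\Hit_d(S)$ and $t_n\to\infty$. These are the boundary points of $\Hit_d(S)$ in the space of projective currents.

The matrices $(\varphi_{x_i}(v_{y_j}))$ have rank at most $d$. Reid \cite{Rei1} showed that in the limit this becomes a piecewise linear condition on $\mu$: a limit current in dimension $d$ has \emph{tropical rank at most $d$} (Definition \ref{def:rank}). He proved that for $d=2$ this condition singles out the measured laminations, and he asked whether it is the analogue of Bonahon's criterion in general.

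\begin{que*}[Reid {\cite[\S1]{Rei1}}]
Is every non-zero current of tropical rank at most $d$ a limit current in dimension $d$?
\end{que*}

Our first result is a positive answer for convex projective structures.

\begin{thm}\label{intro:three}
A non-zero geodesic current $\mu$ on $S$ is a limit current in dimension $3$ if and only if it has tropical rank at most $3$. In this case there is a ray $(\rho_t)_{t\geq0}$ in $\Hit_3(S)$, affine in Bonahon--Dreyer coordinates, such that $\mu_{\rho_t}/t\to\mu$.
\end{thm}

Several families of degenerations were already understood for $d=3$. Parreau \cite{Par2} treated an open cone of Fock--Goncharov parameters on punctured surfaces. Loftin, Tamburelli and Wolf \cite{LTW} and Reid \cite{Rei1,Rei2} treated rays of cubic differentials, and Ouyang and Tamburelli \cite{OT} described the limits of Blaschke metrics. Theorem \ref{intro:three} goes in the other direction. It starts from an arbitrary current, with no discreteness or filling assumption, and produces the representations.

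Our second result shows that dimension three is the last one in which this is possible.

\begin{thm}\label{intro:four}
For every $d\geq4$ there is a geodesic current on $S$ of tropical rank at most $d$ that is not a limit current in any dimension $N\leq 2d-3$. The same is true of its pull-back to any finite cover of $S$.
\end{thm}

\begin{cor}
Reid's question has a positive answer if and only if $d\leq3$.
\end{cor}

Both theorems are about determinants. A current records the pairings between vectors and covectors, but a representation into $\PSL(d,\Rbb)$ also preserves a volume.

For Theorem \ref{intro:three} we have to recover the tropical determinants of triples of vectors. For a finite set of points of $\bd$, we show that the possible choices are parametrized by certain \emph{volume functions} on a two-dimensional complex. There may be many choices, but they form a centrally symmetric set. The centers converge as the finite set grows, and the limit is canonical, hence $\Gamma$-invariant. The complex is a tropical polytope in the sense of \cite{DS,DSS}, and is closely related to Reid's dual space. The idea of writing a tropical determinant as a minimum over a space of norms is taken from Le's work on buildings \cite{Le}.

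For Theorem \ref{intro:four} we start from a limit current in dimension $d-1$, for which a separating curve $c$ is much longer in one direction than in the other, and we add atoms on $c$ and $c^{-1}$. This raises the tropical rank by at most one. However, an atom on $c$ forces the two largest eigenvalues of $c$ to grow at the same rate, and the remaining eigenvalues cannot then bring the determinant back to one. It is known that a tropical matrix need not lift to a matrix of the same rank \cite{DSS}; our obstruction instead uses the homology class of $c$. We do not obtain a corrected criterion for $d\geq4$.

\section{Flags, currents and potentials}\label{sec:flags}

\subsection{Positive flag curves and their parametrization}\label{ssec:BD}

The flag curve of $\rho\in\Hit_d(S)$ is continuous, and depends continuously on $\rho$. It sends the attracting fixed point $\gamma^+$ of $\gamma\in\Gamma-\{1\}$ to the attracting flag of $\rho(\gamma)$. It sends cyclically ordered tuples to \emph{positive} tuples of flags, namely tuples in general position whose triple ratios and double ratios are positive. These ratios, taken with respect to any triangulation of a polygon, parametrize the positive configurations of flags at its vertices. We refer to \cite{FG,Lab1} for these facts and to \cite[\S2]{Mar} for an exposition.

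\begin{notation}
The logarithms of the moduli of the eigenvalues of $\rho(\gamma)$ are $\ell_1^\rho(\gamma)>\dots>\ell_d^\rho(\gamma)$. Their sum is zero. The circle $\bd$ is oriented, and $[x,x']$ is the positive arc from $x$ to $x'$.
\end{notation}

Let $c$ be a simple closed geodesic for an auxiliary hyperbolic metric. Its lifts are called \emph{walls}, and their endpoints are called \emph{vertices}. Complete $c$ to a maximal geodesic lamination with finitely many leaves and no other closed leaf.

On each side of a wall, the triangles that accumulate on it form a \emph{fan} $(a,z_i,z_{i+1})$, $i\in\Zbb$. The \emph{apex} $a$ is an endpoint of the wall, and $z_i$ tends to the other endpoint $a'$ as $i\to+\infty$. A generator $g$ of the stabilizer of the wall satisfies $gz_i=z_{i+r}$ for some period $r>0$. We choose the directions of spiraling so that the $z_i$ always increase along the arc $[a,a']$. The fan $(a',z'_i,z'_{i+1})$ on the other side then has apex $a'$.

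The \emph{Bonahon--Dreyer coordinates} of $\rho$ are the logarithms of the triple ratios of the triangles, of the double ratios along the infinite leaves, and of the double ratios of the quadrilateral $(a,z_0,a',z_0')$ along the wall. Each of the two fans expresses $\ell_k^\rho(c)-\ell^\rho_{k+1}(c)$ as a linear form in these coordinates. Up to a global sign and the substitution $k\mapsto d-k$, this form is
\begin{equation}\label{eq:closedleaf}
\sum_{\text{edges}}\sigma_k+\sum_{\text{triangles}}\ \sum_{i+j=d-k}\tau_{k,i,j}.
\end{equation}
Here the sums run over one period of the fan, and the logarithms $\sigma_k$ of double ratios and $\tau_{k,i,j}$ of triple ratios are read from the apex.

\begin{thm}[Bonahon--Dreyer]\label{thm:BD}
These coordinates are a homeomorphism from $\Hit_d(S)$ onto the set of vectors for which, for each $k$, the linear forms of the two fans are equal and positive.
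\end{thm}
\begin{proof} Cf. \cite{BD}. \end{proof}

Call a vector $X$ \emph{admissible} if these forms are equal and nonnegative. Fix the coordinate vector $X_0$ of a Fuchsian representation; its triangle coordinates vanish. An admissible $X$ defines a \emph{ray} $(\rho_t)_{t\geq0}$ in $\Hit_d(S)$, with coordinates $tX+X_0$.

\subsection{Potentials and tropical rank}\label{ssec:potentials}

A \emph{current} is a $\Gamma$-invariant Radon measure on the set of ordered pairs of distinct points of $\bd$. We write $\bar\mu$ for the image of $\mu$ under $(x,y)\mapsto(y,x)$, and $\delta_\gamma$ for the sum of the Dirac masses on the orbit of $(\gamma^-,\gamma^+)$.

A \emph{kernel} on $Z\subset\bd$ is a real function $u$ on the ordered pairs of distinct points of $Z$, extended by $u(x,x)=-\infty$. We think of it as a matrix with rows $x$ and columns $y$. Two kernels are \emph{equivalent} if they differ by a function $\alpha(x)+\beta(y)$. An equivalence class is the same thing as the collection of the \emph{alternating sums} $\sum_i\big(u(x_i,y_i)-u(x_{i+1},y_i)\big)$, with cyclic indices. For $x,x',y,y'$ in this cyclic order, the \emph{box sum} of $u$ on the box $[x,x']\times[y,y']$ is
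\[
u(x,y)+u(x',y')-u(x,y')-u(x',y).
\]
The Liouville current $\mu_\rho$ gives each box the mass prescribed by the box sum of $u_\rho$.

\begin{definition}\label{def:rank}
A \emph{potential} of a current $\mu$ is a kernel on a dense $\Gamma$-invariant subset of $\bd$, whose equivalence class is $\Gamma$-invariant, and whose box sums lie between the masses of the open and of the closed box.

A square matrix is \emph{singular} if the maximum of $\sum_i u(x_i,y_{\pi(i)})$ over all permutations $\pi$ is attained at least twice. The current $\mu$ has \emph{tropical rank at most $d$} if it has a potential such that $(u(x_i,y_j))$ is singular for all choices of $2d+2$ distinct points $x_0,\dots,x_d,y_0,\dots,y_d$.
\end{definition}

This is the tropicalization of Labourie's determinant relations \cite{Lab2}. Reid works with the alternating sums, which he calls a holonomy function. The next lemma shows that the choice of a dense subset plays no r\^ole.

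By linear programming duality, a matrix has the identity as its unique optimal permutation if and only if there are numbers $\alpha_i,\beta_j$ with $u(x_i,y_j)\leq\alpha_i+\beta_j$, with equality exactly for $i=j$. We will use this several times.

\begin{lem}\label{lem:normal}
A non-zero current $\mu$ of tropical rank at most $d$ has a potential on all of $\bd$ whose box sums are $\mu([x,x')\times[y,y'))$, and whose submatrices of size $d+1$ are all singular, even when a point indexes both a row and a column.
\end{lem}
\begin{proof}
Start from the potential of Definition \ref{def:rank}. Moving one point slightly changes an alternating sum by box sums of thin boxes. Hence alternating sums converge when their arguments tend to given points of $\bd$ from the left. The limits define a potential on $\bd$ with the stated box sums, and its alternating sums are left continuous. Singularity is a closed condition, so it persists for submatrices with distinct indices.

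Suppose that some submatrix with repeated indices is not singular. This is an open condition. Therefore we may move each repeated point slightly to the left, to an endpoint $z$ of the axis of an element of $\Gamma$ that is crossed by a set of geodesics of positive measure; such endpoints are dense. Translating this set along the axis shows that, for one of the two orientations, the geodesics that surround $z$ have infinite measure. Accordingly, move the row or the column at $z$ a little further to the left. Up to equivalence the finite entries barely change, and the new entry is as negative as we like. We obtain a non-singular submatrix with distinct indices, a contradiction.
\end{proof}

\subsection{Limit currents}\label{ssec:limits}

The following lemma lets us compute with currents alone. Let $z\in\bd$ have trivial stabilizer. Call a kernel on $\Gamma z$ \emph{trivial} if it has the form $(\gamma z,\gamma'z)\mapsto C+\chi(\gamma')-\chi(\gamma)$ with $C\in\Rbb$ and $\chi\in\mathrm{Hom}(\Gamma,\Rbb)$.

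\begin{lem}\label{lem:boxsums}
Let $\Phi$ be a finite linear combination of evaluations that vanishes on trivial kernels. Then, on $\Gamma$-invariant kernels on $\Gamma z$, the functional $\Phi$ is a finite linear combination of box sums.
\end{lem}
\begin{proof}
Invariant kernels form the dual of the vector space with basis $\Gamma-\{1\}$. By linear algebra, it suffices to show that an invariant kernel $u$ with zero box sums is trivial.

Cut the circle at a point outside $\Gamma z$. On each of the sets $\{x<y\}$ and $\{x>y\}$, the kernel is a function of $x$ plus a function of $y$. Using the boxes that meet both sets, we get $u(x,y)=\alpha(x)+\beta(y)+h\mathbf 1_{x>y}$ for a constant $h$. The coboundary of the invariant cochain $u(x,y)-u(y,x)$ is then $\pm h$ times the orientation cocycle of the circle. The latter represents a non-zero multiple of the Euler class in $H^2(\Gamma;\Rbb)$, so $h=0$. Invariance now says that $\beta(\gamma y)-\beta(y)=\alpha(x)-\alpha(\gamma x)$ is a homomorphism of $\gamma$ alone.
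\end{proof}

For the rest of this section, let $\mu=\lim\mu_{\rho_n}/t_n$ be a limit current in dimension $d$. Choose $z$ so that, in addition, the geodesics with an endpoint at $z$ have $\mu$-measure zero. Taking $v_{\gamma z}=\rho_n(\gamma)v_z$ and $\varphi_{\gamma z}=\rho_n(\gamma)\varphi_z$ makes $u_n=u_{\rho_n}/t_n$ an invariant kernel on $\Gamma z$, whose box sums converge.

\begin{prop}[Reid \cite{Rei1}]\label{prop:necessary}
The current $\mu$ has tropical rank at most $d$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:boxsums}, the alternating sums of $u_n$ converge, and their limits define a potential of $\mu$. In a vanishing determinant of size $d+1$, the two largest terms agree up to a factor $(d+1)!$. The claim follows by taking logarithms and dividing by $t_n$.
\end{proof}

The first part of the next lemma is standard. The second is a form of Reid's observation that a current determines a length spectrum up to a homomorphism.

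\begin{lem}\label{lem:lengths}
Write $\ell_n(\gamma)=\ell_1^{\rho_n}(\gamma)/t_n$.
\begin{enumerate}
\item The sum $\ell_n(\gamma)+\ell_n(\gamma^{-1})$ converges to the mass of the geodesics that cross the axis of $\gamma$ in a given direction, counted modulo $\gamma$.
\item If $c_1,\dots,c_p\in\Gamma-\{1\}$ have zero sum in $H_1(S;\Rbb)$, then $\sum_i(\ell_n(c_i)-\ell_n(c_i^{-1}))$ converges. The limit depends only on $\mu-\bar\mu$, and not on the sequence or on $d$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\{\gamma^\pm\}\times[z,\gamma z]$ has measure zero, where $[z,\gamma z]$ denotes the arc avoiding $\gamma^\pm$, because a compact set contains infinitely many of its translates. We have $\ell_n(\gamma)=u_n(\gamma^-,\gamma z)-u_n(\gamma^-,z)$, and similarly for $\gamma^{-1}$. Thus $\ell_n(\gamma)+\ell_n(\gamma^{-1})$ is the box sum for the rows $\gamma^\pm$ and the columns $z,\gamma z$. This proves (1).

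The difference between $u_n(z,\gamma^{j+1}z)-u_n(z,\gamma^jz)$ and $\ell_n(\gamma)$ is, up to sign, the box sum for the rows $\gamma^-,\gamma^{-j}z$ and the columns $z,\gamma z$. Its upper limit in $n$ tends to zero as $j\to\infty$. Set $q_n(x,y)=u_n(x,y)-u_n(y,x)$ and
\[
\Phi_j(q)=\sum_i\big(q(z,c_i^{j+1}z)-q(z,c_i^jz)\big).
\]
Then $\Phi_j(q_n)$ approximates the sum in (2), with an error whose upper limit in $n$ tends to zero as $j\to\infty$. The functional $\Phi_j$ vanishes on trivial kernels. By Lemma \ref{lem:boxsums}, $\Phi_j(q_n)$ is a fixed combination of box sums of $q_n$, and these converge to values of $\mu-\bar\mu$. When comparing two sequences, we use the same point $z$ for both.
\end{proof}

\begin{lem}\label{lem:atom}
If $\mu$ has an atom at $(\gamma^-,\gamma^+)$, then $(\ell_1^{\rho_n}(\gamma)-\ell_2^{\rho_n}(\gamma))/t_n\to0$.
\end{lem}
\begin{proof}
Suppose that along a subsequence $\ell_1^{\rho_n}(\gamma)-\ell_2^{\rho_n}(\gamma)\geq\eta t_n$ with $\eta>0$. Choose a box $[x_1,x_2]\times[y_1,y_2]$ with the atom in its interior, and let $B_j=\gamma^{-j}[x_1,x_2]\times[y_1,y_2]$ for $j\geq 0$. For $x\in\{x_1,x_2\}$ and $y\in\{y_1,y_2\}$, set
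\[
f(j)=\frac{\varphi_{\gamma^{-j}x}(v_y)\,\varphi_{\gamma^-}(v_{\gamma^+})}{\varphi_{\gamma^{-j}x}(v_{\gamma^+})\,\varphi_{\gamma^-}(v_y)}.
\]
The mass $\mu_{\rho_n}(B_j)$ is the sum of the four numbers $\big|\log|f(j)|\big|$. In particular $|f(j)|\leq e^{Ct_n}$, with $C$ independent of $j$ and $n$.

Expanding in an eigenbasis of $\rho_n(\gamma)$ shows that $f(j)-1$ satisfies a linear recurrence of order $d-1$, whose characteristic roots have modulus at most $e^{-\eta t_n}$. Therefore $|f(j)-1|\leq C_je^{Ct_n}e^{-(j-d+2)\eta t_n}$ for $j\geq d$, with $C_j$ independent of $n$. For a fixed large $j$ we get $\mu_{\rho_n}(B_j)\to0$. This is impossible, since the atom is in the interior of $B_j$.
\end{proof}

\section{Tropical configurations of flags in dimension three}\label{sec:tropical}

The goal of this section is to complete a potential of tropical rank at most three to a tropical configuration of flags, in a canonical way.

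\subsection{Real and tropical configurations}\label{ssec:config}

A positive configuration of flags in $\Rbb^3$ is a convex polygon inscribed in another one \cite{FG2}. We can choose the vectors and covectors so that $\varphi_x(v_y)>0$ for $x\neq y$. Write $D(x,y,z)=|\det(v_x,v_y,v_z)|$. Fix one of the points $a$, and order the others linearly starting from $a$. For $x<y$, set
\[
A=\frac{D(a,x,y)}{\varphi_a(v_x)\varphi_a(v_y)},\quad
U^+=\frac{\varphi_x(v_y)}{\varphi_x(v_a)\varphi_a(v_y)},\quad
U^-=\frac{\varphi_y(v_x)}{\varphi_y(v_a)\varphi_a(v_x)},\quad
B=\frac{U^++U^-}{A}.
\]
Send the line at $a$ to infinity and the point at $a$ to the vertical direction. The other flags become tangent to the graph of a convex function. Then $A$ is a difference of abscissas, $B$ is a difference of slopes, and $U^\pm$ are heights above tangent lines. Hence, for $x<y<z$,
\begin{equation}\label{eq:real}
\begin{gathered}
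A(x,z)=A(x,y)+A(y,z),\qquad B(x,z)=B(x,y)+B(y,z),\\
U^+(x,z)=U^+(x,y)+U^+(y,z)+B(x,y)A(y,z),\\
U^-(x,z)=U^-(x,y)+U^-(y,z)+A(x,y)B(y,z).
\end{gathered}
\end{equation}
Up to inversion, the triple ratio of $(a,x,y)$ and the two double ratios of $(a,x,y,z)$ along $(a,y)$ are
\begin{equation}\label{eq:ratios}
\frac{U^+(x,y)}{U^-(x,y)},\qquad\frac{A(x,y)}{A(y,z)},\qquad\frac{A(x,y)\,U^+(y,z)}{A(y,z)\,U^-(x,y)}.
\end{equation}

Now let $u$ be a kernel on $Z$, and let $P$ be a real function on the three-element subsets of $Z$. We regard $u$ and $P$ as tropical versions of $\varphi_x(v_y)$ and $D$. For $a\in Z$ and $x<y$, the tropical versions of $A,U^\pm,B$ are
\begin{gather*}
p(x,y)=P(a,x,y)-u(a,x)-u(a,y),\qquad q=\max\{u^+,u^-\}-p,\\
u^+(x,y)=u(x,y)-u(x,a)-u(a,y),\qquad u^-(x,y)=u(y,x)-u(y,a)-u(a,x).
\end{gather*}

\begin{definition}\label{def:config}
The pair $(u,P)$ is a \emph{tropical configuration} if for all $a\in Z$ and all $x<y<z$
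\begin{equation}\label{eq:R}
p(x,z)=\max\{p(x,y),p(y,z)\}.
\end{equation}
A \emph{rescaling} adds $\alpha(x)+\beta(y)$ to $u$, and adds $\beta(x)+\beta(y)+\beta(z)$ and a constant to $P$. The \emph{coordinates} of $(u,P)$ are the tropical versions of the monomials \eqref{eq:ratios}; they are unchanged by rescaling.
\end{definition}

Let $F$ be a finite set. A family of positive configurations on $F$, depending on $t$, \emph{converges to} $(u,P)$ if the vectors, covectors and volume form can be chosen so that $\frac1t\log\varphi_x(v_y)\to u(x,y)$ and $\frac1t\log D\to P$. The following lemma is part of the theory of Fock and Goncharov.

\begin{lem}\label{lem:FG}
Let $(u,P)$ be a tropical configuration on a finite set $F$.
\begin{enumerate}
\item Some family of positive configurations converges to $(u,P)$. It can be defined over the field generated over $\Rbb$ by the functions $e^{\kappa t}$, $\kappa\in\Rbb$.
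\item A family converges to $(u,P)$ if and only if, for some triangulation of the polygon $F$, its logarithmic coordinates divided by $t$ converge to the coordinates of $(u,P)$.
\item Equation \eqref{eq:R} also holds for $q$.
\end{enumerate}
\end{lem}
\begin{proof}
The pairings on the edges of a triangulation and the determinants on its triangles can be prescribed to be arbitrary positive numbers \cite[\S9]{FG}. Consider a flip in a quadrilateral. The first identity in \eqref{eq:real}, with $a$ at either end of the old diagonal, gives the two new determinants. With $a$ at either end of the new diagonal, it gives the two new pairings. These formulas are subtraction-free, and \eqref{eq:R} is their tropical version. Thus convergence on the edges and triangles of one triangulation implies convergence everywhere.

For (1), prescribe the values $e^{tu}$ and $e^{tP}$ on a triangulation. For (2), note that the logarithmic coordinates are linear functions of the logarithms of these values, and determine them up to rescaling. Finally, (3) follows from (1) and \eqref{eq:real}.
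\end{proof}

\subsection{Volume functions}\label{ssec:volume}

In this subsection $F$ is finite with at least four points, and $u$ is a kernel on $F$ whose box sums are nonnegative and whose $4\times4$ submatrices are all singular. Let $\Pscr_F$ be the set of functions $P$ such that $(u,P)$ is a tropical configuration. We will show that $\Pscr_F$ is non-empty and has a center.

For $\beta\in\Rbb^F$, set $\alpha_\beta(x)=\max_y(u(x,y)-\beta(y))$. A pair $(x,y)$ is \emph{tight} at $\beta$ if $u(x,y)=\alpha_\beta(x)+\beta(y)$. The tight pairs are the edges of a bipartite graph on the rows and columns. Let $\mathcal X$ be the set of $\beta$ for which every column lies in a tight pair. Equivalently, $\beta(y)=\max_x(u(x,y)-\alpha(x))$ for some $\alpha\in\Rbb^F$.

The set $\mathcal X$ is stable under adding constants and under taking maxima. The paths
\begin{equation}\label{eq:path}
\beta_s=\max\{\beta,\beta'+s\},\qquad \min(\beta-\beta')\leq s\leq\max(\beta-\beta'),
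\end{equation}
join $\beta$ to a translate of $\beta'$. They contract $\mathcal X$ into a line, so $\mathcal X$ is simply connected.

The loci where the graph of tight pairs is constant are the cells of a polyhedral structure on $\mathcal X$. The components $K_i$ of the graph are the \emph{blocks} of the cell. Within the cell, $\beta$ varies by a constant on the columns of each block, which gives $1$-forms $d\beta_i$. The function $\alpha_\beta$ varies by the opposite constant on the rows of that block.

A \emph{triangular pattern} of size $k$ consists of rows $x_1,\dots,x_k$ and columns $y_1,\dots,y_k$ such that each $(x_i,y_i)$ is tight, and $(x_i,y_j)$ is not tight for $i<j$. It gives a non-singular submatrix. Let $\rk K\geq1$ be the largest size of a triangular pattern in the block $K$. Patterns in different blocks can be concatenated, so
\[
\sum_i\rk K_i\leq3.
\]

\begin{definition}
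A \emph{volume function} is a continuous piecewise affine function $V\colon\mathcal X\to\Rbb$ whose differential along each cell, where it exists, has the form $\sum_ir_i\,d\beta_i$ with $r_i\geq\rk K_i$ and $\sum_ir_i=3$.
\end{definition}

The numbers $r_i$ are forced, except on the cells with exactly two blocks, both of rank one. We call these cells \emph{free}.

\begin{lem}\label{lem:center}
Up to a constant, there is a unique volume function $V_0$ with $r_1=r_2=3/2$ on the free cells. If $V$ is a volume function, so is $2V_0-V$.
\end{lem}
\begin{proof}
We have prescribed a constant $1$-form on each cell. Since $\mathcal X$ is simply connected, it suffices to check that these forms are compatible with restriction to faces. This is clear for faces with one block.

Consider a face with two blocks of a cell with three blocks. Two blocks of the cell merge on the face. Choose a tight pair in each of them. The resulting $2\times2$ submatrix is not singular, so its four entries are not all tight on the face. Hence the merged block has rank two, and the form $2\,d\beta_1+d\beta_2$ prescribed on the face is the restriction of $d\beta_1+d\beta_2+d\beta_3$.

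For the second claim, the only constraint on a free cell is $|r_1-3/2|\leq1/2$.
\end{proof}

Given a volume function $V$, a triple of columns $J$ and a triple of rows $I$, define
\[
P_V(J)=\inf_{\beta\in\mathcal X}\Big(\sum_{y\in J}\beta(y)-V(\beta)\Big),\qquad
Q_V(I)=\inf_{\beta\in\mathcal X}\Big(\sum_{x\in I}\alpha_\beta(x)+V(\beta)\Big).
\]

\begin{lem}\label{lem:min}
The infimum defining $P_V(J)$ is attained at $\beta$ in each of the following cases:
\begin{enumerate}
\item there is a triangular pattern at $\beta$ with columns $J$;
\item all six pairs of distinct points of $J$ are tight at $\beta$.
\end{enumerate}
The analogous statement holds for $Q_V$.
\end{lem}
\begin{proof}
The function to be minimized is unchanged by adding a constant to $\beta$. It is therefore enough to show that it does not decrease along the path \eqref{eq:path}, for any $\beta'\in\mathcal X$.

For all but finitely many $s$, the path runs inside a cell. It increases at unit speed on a union $M$ of blocks and is constant on the other blocks. The derivative of our function is
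\begin{equation}\label{eq:derivative}
|J\cap M|-\sum_{K_i\subset M}r_i=\sum_{K_i\not\subset M}r_i-|J-M|.
\end{equation}
Let $(x,y)$ be tight at $\beta$, with $y\notin M$. Since $\beta_s\geq\beta$ and $\beta_s(y)=\beta(y)$, we have $\alpha_{\beta_s}(x)=\alpha_\beta(x)$. So $(x,y)$ is still tight, and no new pair in the row $x$ has become tight. Thus a triangular pattern at $\beta$ with columns $J-M$ persists at $\beta_s$, outside $M$, and shows that \eqref{eq:derivative} is nonnegative. Such a pattern exists in case (1). It also exists in case (2) if $|J-M|\leq2$, because diagonal entries are never tight.

There remains case (2) with $J\cap M=\emptyset$. The six pairs are then tight at $\beta_s$, and we claim that there is only one block. Let $(x,y)$ be tight with $x,y\notin J$. Two points of $J$ lie on the same side of the geodesic $xy$. Name them $x',y'$ so that $x,x',y',y$ are in cyclic order, for one of the two orientations. Nonnegativity of box sums gives
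\[
u(x,y')+u(x',y)\geq u(x,y)+u(x',y').
\]
Since both pairs on the right are tight, so is $(x,y')$. This proves the claim. Hence $M$ is empty and \eqref{eq:derivative} vanishes.

The statement for $Q_V$ follows by transposing $u$ and replacing $V$ by $-V$.
\end{proof}

Let $T(I,J)$ be the maximum of $\sum u(x_i,y_{\pi(i)})$ for the submatrix with rows $I$ and columns $J$.

\begin{lem}\label{lem:minors}
We have $Q_V(I)+P_V(J)\leq T(I,J)$, with equality if the submatrix is not singular or if $I=J$. Moreover, the infimum defining $P_V(J)$ is attained at a point $\beta_J$ that does not depend on $V$.
\end{lem}
\begin{proof}
By duality, there are $\alpha$ on $I$ and $\beta$ on $J$ with $u\leq\alpha+\beta$ on $I\times J$ and $\sum\alpha+\sum\beta=T(I,J)$. Extend $\beta$ by $\beta(y)=\max_{x\in I}(u(x,y)-\alpha(x))$. Then $\beta\in\mathcal X$ and $\alpha_\beta=\alpha$ on $I$. Evaluating at $\beta$ gives the inequality.

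If the submatrix is not singular, we can choose $\alpha,\beta$ so that only three of its entries are tight, and case (1) of Lemma \ref{lem:min} applies to both infima. If $I=J$ and the submatrix is singular, both $3$-cycles are optimal, and case (2) applies. We take for $\beta_J$ the point obtained for $I=J$.
\end{proof}

\begin{prop}\label{prop:volumes}
The set $\Pscr_F$ consists exactly of the functions $P_V$, where $V$ is a volume function.
\end{prop}
\begin{proof}
\textbf{Step 1: $P_V\in\Pscr_F$.} Fix $a$ and three further points, which we call $1<2<3$. After a rescaling, we may assume that $u$ vanishes on the row and the column $a$, off the diagonal. Write $u_{ij}=u(i,j)$, $p_{ij}=P_V(a,i,j)$, $q_{ij}=Q_V(a,i,j)$ and $w_{ij}=\max\{u_{ij},u_{ji}\}$. Lemma \ref{lem:minors} says that $p_{ij}+q_{ij}=w_{ij}$, and that
\begin{equation}\label{eq:chart}
q_{ij}+p_{kl}\leq\max\{u_{ik},u_{il},u_{jk},u_{jl}\},
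\end{equation}
with equality if the maximum is attained only once.

Nonnegativity of box sums gives $u_{13}\geq u_{12},u_{23}$ and $u_{31}\geq u_{21},u_{32}$. So the right-hand side of \eqref{eq:chart} is always at most $w_{13}=p_{13}+q_{13}$. It follows that
\[
p_{13}\geq\max\{p_{12},p_{23}\},\qquad q_{13}\geq\max\{q_{12},q_{23}\}.
\]
Both are equalities provided that $w_{13}\leq\max\{p_{12},p_{23}\}+\max\{q_{12},q_{23}\}$. This is clear if $w_{13}\leq\max\{w_{12},w_{23}\}$. Otherwise, if $w_{13}=u_{13}$, the equality case of \eqref{eq:chart} gives $w_{13}=q_{12}+p_{23}$. If $w_{13}=u_{31}$, it gives $w_{13}=q_{23}+p_{12}$. This proves \eqref{eq:R}.

\textbf{Step 2: every $P\in\Pscr_F$ arises in this way.} Set $V(\beta)=\min_J\big(\sum_{y\in J}\beta(y)-P(J)\big)$. By Lemma \ref{lem:FG}, we can realize $(u,P)$ by vectors and covectors over a field of functions of $t$, valued by the exponential growth rate. Given $\beta\in\mathcal X$, multiply $v_y$ by $e^{-t\beta(y)}$ and $\varphi_x$ by $e^{-t\alpha_\beta(x)}$.

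A triple $J$ attains the minimum if and only if its rescaled determinant has the largest growth rate. For such a $J$, Cramer's rule shows that all the rescaled vectors have bounded coordinates in the basis $(v_y)_{y\in J}$. The rescaled covectors are bounded on this basis. Letting $t\to\infty$, we obtain real vectors $\bar v_y$ and covectors $\bar\varphi_x$, such that $\bar\varphi_x(\bar v_y)\neq0$ exactly when $(x,y)$ is tight.

A triangular pattern in a block $K$ gives $\rk K$ independent covectors. They vanish on the independent vectors $\bar v_y$, $y\in J-K$. Hence $\rk K\leq|J\cap K|$. Since the differential of $V$ along a cell is $\sum_i|J\cap K_i|\,d\beta_i$, it is a volume function.

Finally, take $\beta=\beta_{J'}$ for some triple $J'$. The determinant of $(\varphi_x(v_y))_{x,y\in J'}$ is a sum of two positive terms, and at least one of them has a non-zero limit. So the vectors $\bar v_y$, $y\in J'$, are independent, and $J'$ also attains the minimum. Therefore
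\[
P(J')=\sum_{y\in J'}\beta_{J'}(y)-V(\beta_{J'})=P_V(J').\qedhere
\]
\end{proof}

\subsection{The central configuration}\label{ssec:central}

\begin{thm}\label{thm:invariant}
Let $\mu\neq0$ have tropical rank at most $3$, and let $u$ be the potential given by Lemma \ref{lem:normal}. Then there is a tropical configuration $(u,P)$ on $\bd$ that is $\Gamma$-invariant up to rescaling.
\end{thm}
\begin{proof}
For a finite set $F$, let $P_F=P_{V_0}$. By Lemma \ref{lem:minors}, the map $V\mapsto P_V$ is affine. By Lemma \ref{lem:center} and Proposition \ref{prop:volumes}, the set $\Pscr_F$ is symmetric about $P_F$.

Fix triples $J,J'$. For $F\supset J\cup J'$, the set
\[
E_F=\{P(J)-P(J')\colon P\in\Pscr_F\}
\]
is symmetric about $P_F(J)-P_F(J')$. It is bounded, since Lemma \ref{lem:minors} gives $P(J)-P(J')\leq T(J',J)-T(J',J')$. It shrinks when $F$ grows, because configurations can be restricted. Hence $\sup E_F$ and $\inf E_F$ converge along the directed set of finite subsets of $\bd$, and so does their average $P_F(J)-P_F(J')$.

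The limits define a function $P$ up to an additive constant, and \eqref{eq:R} passes to the limit. The construction commutes with rescalings and with bijections that preserve the cyclic order. Since the class of $u$ is $\Gamma$-invariant, so is the class of $(u,P)$.
\end{proof}

\begin{remark}
Modulo constants, the free cells are edges. This is why the symmetric choice in Lemma \ref{lem:center} is automatically closed. In dimension four, the differential of a volume function is undetermined on some two-dimensional cells, and this argument has no analogue.
\end{remark}

\section{Limit currents in dimension three}\label{sec:three}

\begin{thm}[Theorem \ref{intro:three}]\label{thm:three}
Let $\mu\neq0$ have tropical rank at most $3$. Then there is a ray $(\rho_t)$ in $\Hit_3(S)$ such that $\mu_{\rho_t}/t\to\mu$.
\end{thm}

Together with Proposition \ref{prop:necessary}, this proves Theorem \ref{intro:three}.

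\begin{proof}
Let $(u,P)$ be given by Theorem \ref{thm:invariant}, and fix a lamination as in \S\ref{ssec:BD}. The coordinates of $(u,P)$ on its triangles and leaves are $\Gamma$-invariant, so they form a vector $X$.

\textbf{Step 1: $X$ is admissible.} Consider a fan $(a,z_i,z_{i+1})$ with $gz_i=z_{i+r}$, and the functions of \S\ref{ssec:config} based at $a$. For a Hitchin representation, $g$ multiplies $A$ by $e^{-\theta_1}$ and $B$ by $e^{-\theta_2}$, where $\theta_k=\ell_k(g)-\ell_{k+1}(g)$. The linear forms of the fan are obtained by writing these two factors as telescoping products of the ratios \eqref{eq:ratios}. Their values at $X$ are therefore the amounts $\theta_1$ and $\theta_2$ by which $g$ decreases $p$ and $q$.

Write
\[
u(gx,gy)=u(x,y)+\alpha(x)+\beta(y),\qquad P(gx,gy,gz)=P(x,y,z)+\beta(x)+\beta(y)+\beta(z),
\]
where we absorbed a constant into $\alpha$ and $\beta$. Substituting in the definitions of $p$ and $q$ gives
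\[
\theta_1=2\alpha(a)-\beta(a),\qquad\theta_2=2\beta(a)-\alpha(a).
\]
Since $g$ fixes $a$ and $a'$, we have $\alpha(a')=-\beta(a)$ and $\beta(a')=-\alpha(a)$. So the same computation for the fan with apex $a'$ and the element $g^{-1}$ gives $(\theta_2,\theta_1)$. This is the required equality, since $\ell_k(g^{-1})=-\ell_{4-k}(g)$.

By \eqref{eq:R}, $p(z_0,a')\geq p(z_r,a')=p(z_0,a')-\theta_1$, so $\theta_1\geq0$. Likewise $\theta_2\geq0$, by Lemma \ref{lem:FG}(3).

Let $(\rho_t)$ be the ray defined by $X$. Call a finite set of vertices \emph{good} if the flags of $\rho_t$ at these points converge to $(u,P)$. By Lemma \ref{lem:FG}(2), any polygon made of finitely many triangles of the lamination is good.

\textbf{Step 2: the polygons $(a,z_{-j},\dots,z_j,a')$ are good.} We first compare $a'$ with $z_i$ in the tropical configuration. The points $z_i$ tend to $a'$ from the left, so $u^\pm(z_j,z_i)\to u^\pm(z_j,a')$ by Lemma \ref{lem:normal}. Hence $p+q$ converges as well. Since $p(z_j,z_i)\leq p(z_j,a')$ and $q(z_j,z_i)\leq q(z_j,a')$, we get $p(z_j,z_i)\to p(z_j,a')$.

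Next we make the same comparison for $\rho_t$. The numbers $\theta_k(t)$ are bounded below by their positive values at $t=0$. By \eqref{eq:real} and equivariance,
\begin{align*}
(1-e^{-\theta_1(t)})\,A(z_j,a')&=A(z_j,z_{j+r}),\\
(1-e^{-\theta_1(t)-\theta_2(t)})\,U^+(z_j,a')&=U^+(z_j,z_{j+r})+B(z_j,z_{j+r})\,A(z_{j+r},a'),
\end{align*}
and there are similar formulas for $B$ and $U^-$. Apply the first formula to $A(z_{j+r},a')$ and use \eqref{eq:real} again. We find a constant $C$, independent of $t$, such that
\[
W(z_j,z_i)\leq W(z_j,a')\leq C\,W(z_j,z_i)\qquad\text{for }W\in\{A,U^+,U^-\}\text{ and }i\geq j+2r.
\]

By \eqref{eq:ratios}, the logarithmic coordinates of the polygons $(a,z_{-j},\dots,z_j,a')$ and $(a,z_{-j},\dots,z_j,z_i)$, triangulated from $a$, differ by a bounded amount. The second polygon is good, and its tropical coordinates tend to those of the first as $i\to\infty$. So the first polygon is good.

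\textbf{Step 3: every finite set of vertices is good.} Suppose that two good polygons lie on opposite sides of a common edge, and that the double ratios converge correctly for one quadrilateral with this diagonal and a vertex in each polygon. Then their union is good, by Lemma \ref{lem:FG}(2) applied to a triangulation that contains this quadrilateral.

A finite set of vertices lies in a polygon made of finitely many triangles of the lamination and, for each wall involved, two triangles $(a,z_j,a')$ and $(a',z'_{j'},a)$. We can arrange that it contains the corresponding points $z_0$ and $z_0'$. By Step 2, the part of the polygon in each component of the complement of the walls is good. These parts are glued along walls, where the double ratios of $(a,z_0,a',z_0')$ converge by the definition of $X$. So the polygon is good.

It follows that $\mu_{\rho_t}([x,x']\times[y,y'])/t$ tends to $\mu([x,x')\times[y,y'))$ whenever the four corners are vertices. The vertices are dense, so $\mu_{\rho_t}/t\to\mu$.
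\end{proof}

\section{Currents that are not limits}\label{sec:four}

In this section $d\geq4$ and $m=d-1\geq3$. The curve $c$ separates $S$ into two subsurfaces, each of positive genus and with one boundary component.

\subsection{A degenerating family in dimension $m$}\label{ssec:base}

Let $X$ be an admissible vector for $\Hit_m(S)$ with rational entries, and set $s=e^t$. The exponentials of the Bonahon--Dreyer coordinates are semi-algebraic functions, because the flags at the vertices are eigenflags. So the matrices $\rho_t(\gamma)$ can be chosen to be semi-algebraic functions of $s$.

We thus obtain a representation over the real closed field $\Fbb$ of germs at $+\infty$ of semi-algebraic functions. This field carries the degree $\deg f=\lim\log|f(s)|/\log s$. Let $Z$ be the set of fixed points of non-trivial elements of $\Gamma$. The flags at the points of $Z$ are defined over $\Fbb$, and we set
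\[
u(x,y)=\deg\varphi_x(v_y).
\]
The box sums of $u$ are the limits of the masses for $\mu_{\rho_t}/t$. Hence $u$ is a potential of $\mu=\lim\mu_{\rho_t}/t$.

\begin{prop}\label{prop:base}
We can choose $X$ so that the following hold.
\begin{enumerate}
\item For some $\varepsilon>0$, the degrees of the eigenvalues of $c$ are $(m-1)\varepsilon,-\varepsilon,\dots,-\varepsilon$.
\item If $I$ and $I'$ are disjoint closed arcs cut off by two distinct walls, they have disjoint neighborhoods $\hat I$ and $\hat I'$ such that, for points of $Z$,
\begin{equation}\label{eq:collar}
u(x,y')+u(x',y)\geq u(x,y)+u(x',y')\qquad\text{whenever }x,y\in\hat I\text{ and }x',y'\in\hat I'.
\end{equation}
\end{enumerate}
Both properties are independent of the coordinates along the closed leaf.
\end{prop}
\begin{proof}
On each subsurface the lamination is an ideal triangulation with one puncture. We choose the coordinates there in the form $X^1+\varepsilon X^2$.

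\textbf{The vector $X^2$.} View \eqref{eq:closedleaf} as a linear map to $\Rbb^{m-1}$, with standard basis $(\epsilon_k)$. Both ends of an edge, and all three corners of a triangle, lie at the puncture. So the image is spanned by the vectors $\epsilon_k+\epsilon_{m-k}$ and $\epsilon_i+\epsilon_j+\epsilon_k$ with $i+j+k=m$. Modulo these vectors, $\epsilon_i+\epsilon_j=\epsilon_{i+j}$ for $i+j<m$, and therefore $m\epsilon_1=\epsilon_1+\epsilon_{m-1}=0$. The map is thus onto. We choose a rational $X^2$ on each side for which the gaps $\ell_k(c)-\ell_{k+1}(c)$ are $m,0,\dots,0$.

\textbf{The vector $X^1$.} Choose the triangulation to contain three edges whose ends appear around the puncture in the cyclic order $1,2,3,1,2,3$. For instance, triangulate a punctured torus, attach handles inside a triangle, and add edges. Give each of these three edges the coordinates $(1,0,\dots,0,-1)$, read from its first end. From its second end they read $(-1,0,\dots,0,1)$. All other entries of $X^1$ are zero. The forms \eqref{eq:closedleaf} vanish on $X^1$. So for every rational $\varepsilon>0$ we obtain an admissible $X$ that satisfies (1), with arbitrary closed leaf coordinates.

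\textbf{Reduction of (2) to finitely many inequalities.} If the cyclic order of the four points, for one of the two orientations, is $x,y,y',x'$, then \eqref{eq:collar} is the nonnegativity of a box sum. If it is $x,y,x',y'$, then moving $x$ and $y$ toward each other, or $x'$ and $y'$ toward each other, increases the difference of the two sides by a box sum. So it suffices to check \eqref{eq:collar} at the endpoints of two closed arcs $\hat I,\hat I'$, for both orientations.

Consider the fan $(a,z_i,z_{i+1})$ of the first wall, on the side opposite to $I$. The arc $I'$ lies in some $[z_i,z_{i+1}]$. Let $M=2r+2$ and take
\[
\hat I=[z_{i+M},z_{i-M}],\qquad\hat I'=[z_{i-1},z_{i+2}].
\]
For $j<k$, define $u^\pm(j,k)=u^\pm(z_j,z_k)$ by the formulas of \S\ref{ssec:config}. The inequalities to be checked are
\begin{equation}\label{eq:finite}
u^\mp(i+2,i+M)+u^\mp(i-M,i-1)-u^\mp(i-M,i+M)-u^\pm(i-1,i+2)\geq0.
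\end{equation}
By periodicity, there are finitely many of them, and they do not involve the closed leaf coordinates.

\textbf{Proof of \eqref{eq:finite}.} Identify the flag at $a$ with the flag fixed by the upper unipotent group. Write the flag at $z_j$ as the image of a fixed opposite flag under an upper unipotent matrix $h_j$. With suitable signs, $n_j=h_j^{-1}h_{j+1}$ is totally positive, and its entries are subtraction-free in the triple and double ratios \cite[\S9]{FG}, \cite[\S2.2]{Mar}. The same holds for $n_j^{-1}$, up to alternating signs. Up to a constant, $u^+(j,k)$ and $u^-(j,k)$ are the degrees of the top right entries of $n_j\cdots n_{k-1}$ and of its inverse. In particular, the left-hand side of \eqref{eq:finite} is a continuous function of $\varepsilon\geq0$. It suffices to show that it is positive for $\varepsilon=0$.

For $\varepsilon=0$ all the triple ratios equal $1$. So each $n_j$ is conjugate to one fixed totally positive unipotent matrix by a diagonal matrix, and consecutive diagonal matrices differ by the double ratios. Up to a global sign and additive constants, the degrees of the superdiagonal entries of $n_j$ are
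\[
f(j),\ 0,\ \dots,\ 0,\ -f(j).
\]
Here $f$ is periodic, takes the values $0,1,2,3$, and changes by at most $1$ at each step.

There is no cancellation in the products. Hence, up to a common constant, $u^\pm(j,k)$ is the maximum of $f(j_1)-f(j_2)$ over $j_1,j_2\in[j,k-1]$, subject to $j_1\leq j_2$ for one sign and to $j_1\geq j_2$ for the other. This maximum is $3$ if $k-j\geq2r$, and it is at most $2$ if $k-j=3$. So the left-hand side of \eqref{eq:finite} is at least $3+3-3-2=1$.
\end{proof}

\subsection{Adding one wall}\label{ssec:onewall}

Let $Z'\subset Z$ be the set of points that are not vertices. For a wall $W$ and distinct $x,y\in Z'$, set $\delta_W(x,y)=1$ if $W$ separates $x$ from $y$, and $\delta_W(x,y)=0$ otherwise. If $I$ is either arc cut off by $W$, then $\delta_W$ is equivalent to $-2\cdot\mathbf 1_{I\times I}$. Its box sums count the two orientations of $W$, with weight $2$.

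\begin{lem}\label{lem:onewall}
The closed leaf coordinates can be chosen so that, for every wall $W$, all submatrices of $u+\delta_W$ of size $m+2$ with distinct indices are singular.
\end{lem}
\begin{proof}
By invariance, we may assume that $W$ is the axis of $c$. Let $L$ and $R$ be its two sides. Let $e_1,\dots,e_m$ be an eigenbasis of $c$ over $\Fbb$, with eigenvalues of decreasing modulus. Write $\varphi_x(v_y)=\sum_k\varphi_x^kv_y^k$ in this basis. We make two observations.

First, if $x$ and $y$ lie on opposite sides of $W$, all the terms $\varphi_x^kv_y^k$ have the same sign. Indeed, they never vanish, by general position. So their relative signs can be computed for a Fuchsian representation, where they are the terms of the binomial expansion of $(y-x)^{m-1}$ with $xy<0$.

Second, for $2\leq k<m$, the degree of $v_y^k/v_y^{k+1}$ is constant on each side of $W$. Indeed, for each $s$ this ratio is continuous in $y$, and injective by general position, hence monotone on each side. Moreover, $c$ multiplies it by a ratio of eigenvalues, which has degree zero by Proposition \ref{prop:base}(1). The same argument applies to the covectors.

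It follows that there are constants $C_k$ and $C_k'$, for $2\leq k\leq m$, such that
\[
\deg(\varphi_x^kv_y^k)-\deg(\varphi_x^2v_y^2)=
\begin{cases}C_k&\text{ for }x\in L,\ y\in R,\\ C_k'&\text{ for }x\in R,\ y\in L.\end{cases}
\]
Bend the representation along $c$ by $\mathrm{diag}(s^{-K},s^{-2K},\dots,s^{-mK})$, applied on the side $R$. This changes only the closed leaf coordinates. Computing the constants with fixed points of the two subsurface groups, we see that $C_k$ decreases by $(k-2)K$ and that $C'_k$ increases by $(k-2)K$. For a large integer $K$, the largest of the $C_k$ is $C_2$, and the largest of the $C'_k$ is $C'_m$. We fix such a choice.

Now add a basis vector $e_0$, on which all the covectors vanish. Define an automorphism $H$ of $\Fbb^{m+1}$ by
\[
H=\begin{pmatrix}s&s+1\\s-1&s\end{pmatrix}\text{ on }\mathrm{Span}(e_0,e_1),\qquad He_2=se_2,\qquad He_m=s^{-1}e_m,
\]
and $He_k=e_k$ for $2<k<m$. For the points on the side $R$, replace $v_y$ by $Hv_y$ and $\varphi_x$ by $\varphi_xH^{-1}$. Pairings between points on the same side do not change.

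For $x\in L$ and $y\in R$, the terms with $k=1,2$ are multiplied by $s$, and the others by $1$ or $s^{-1}$. For $x\in R$ and $y\in L$, the terms with $k=1,m$ are multiplied by $s$, and the others by $1$ or $s^{-1}$. In both cases there is no cancellation, and a term of maximal degree is multiplied by $s$.

Thus $u+\delta_W$ is the matrix of degrees of a matrix of rank at most $m+1$. In a vanishing determinant, the maximal degree of the terms is attained twice.
\end{proof}

\subsection{Adding all the walls}\label{ssec:allwalls}

Adding one dimension for each wall would give no bound on the rank. The point of Proposition \ref{prop:base}(2) is that a non-singular submatrix needs at most one wall.

\begin{prop}\label{prop:rank}
The current $\mu'=\mu+2(\delta_c+\delta_{c^{-1}})$ has tropical rank at most $m+1$.
\end{prop}
\begin{proof}
Fix a base point of $\widetilde S$ outside the walls, and let $I_W$ be the arc behind the wall $W$. The sum $u'=u-2\sum_W\mathbf 1_{I_W\times I_W}$ is finite on each pair of distinct points of $Z'$, and it is a potential of $\mu'$.

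Suppose that $u'$ has a non-singular submatrix of size $m+2$ with distinct indices. On this submatrix, $u'$ is equivalent to $\tilde u=u+\sum_{W\in\mathcal W}\delta_W$ for a finite set of walls $\mathcal W$.

We keep the columns and add some rows: one very close to each endpoint of each wall of $\mathcal W$, on each side of that endpoint. Every arc $I$ cut off by a wall of $\mathcal W$ then has an \emph{enlargement} $\hat I$ whose endpoints are new rows. We choose the new rows so close that $\hat I-I$ contains no column and no endpoint of a wall of $\mathcal W$. We also ensure that \eqref{eq:collar} holds on the enlargements of any two disjoint arcs of distinct walls.

By non-singularity, there is an open set of functions $\beta$ on the columns such that each original row $x_i$ maximizes $\tilde u(x_i,\cdot)-\beta$ only at its own column $y_i$. Choose $\beta$ in this set so that each new row also has a unique maximizing column. Define the \emph{slack}
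\[
\sigma(x,y)=\max_{y'}\big(\tilde u(x,y')-\beta(y')\big)-\big(\tilde u(x,y)-\beta(y)\big)\geq0,
\]
and call $(x,y)$ \emph{tight} if its slack is zero. An arc $I$ is \emph{occupied} if $\hat I\times\hat I$ contains a tight pair.

\textbf{Step 1: at most one wall has both of its arcs occupied.} Otherwise, there are two distinct walls with disjoint occupied arcs $I$ and $I'$. Let $(x,y)$ and $(x',y')$ be tight pairs in their enlargements. Each row has only one tight column, so
\[
\tilde u(x,y)+\tilde u(x',y')>\tilde u(x,y')+\tilde u(x',y).
\]
On the other hand, $u$ satisfies \eqref{eq:collar}. So does each $\delta_W$ with $W\in\mathcal W$. Indeed, $W$ does not cross the two walls, so it fails to separate at least one of the pairs $\{x,y\}$ and $\{x',y'\}$, and we can apply the triangle inequality for $\delta_W$. This is a contradiction.

\textbf{Step 2: a wall with an unoccupied arc $I$ can be removed from $\mathcal W$ without changing the tight pairs.} Removing it amounts, up to equivalence, to adding $2$ to the entries in $I\times I$. So we must show that $\sigma(x,y)>2$ for each row $x$ and column $y$ in $I$.

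Let $x_0$ be the endpoint of $\hat I$ such that $x$ lies between $x_0$ and $y$ in $\hat I$. Let $y_0$ be the tight column of $x_0$. It lies outside $\hat I$, since $I$ is unoccupied. The box with rows $x_0,x$ and columns $y,y_0$ contains one orientation of the wall, so its box sum is at least $2$. This box sum equals
\[
\sigma(x,y)+\sigma(x_0,y_0)-\sigma(x_0,y)-\sigma(x,y_0).
\]
Since $\sigma(x_0,y_0)=0$ and $\sigma(x_0,y)>0$, we get $\sigma(x,y)>2$.

Applying Step 2 repeatedly, we remove all the walls except at most one. The original submatrix stays non-singular. This contradicts Lemma \ref{lem:onewall} if a wall remains. If none does, it contradicts the fact that $u$ is the matrix of degrees of a matrix of rank at most $m$.
\end{proof}

\subsection{The obstruction}\label{ssec:obstruction}

\begin{thm}[Theorem \ref{intro:four}]
The current $\mu'$ has tropical rank at most $d$. If its pull-back to a finite cover of $S$ is a limit current in dimension $N$, then $N\geq2d-2$.
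\end{thm}
\begin{proof}
The first claim is Proposition \ref{prop:rank}. Consider a connected cover $S'$ of degree $k$, and let $c_1,\dots,c_p$ be the components of the preimage of the oriented curve $c$. Together they bound a subsurface, so their sum vanishes in homology. Suppose that the pull-back of $\mu'$ is the limit of $\mu_{\rho'_n}/t_n$, with $\rho'_n\in\Hit_N(S')$.

The current $\mu'-\mu$ is symmetric, and no geodesic in its support crosses a wall. By Lemma \ref{lem:lengths}, the sums $\sum_i\ell_1(c_i)$ and $\sum_i\ell_1(c_i^{-1})$ have the same normalized limits for $\rho_n'$ as for the restriction of $\rho_t$ to $\pi_1(S')$. Proposition \ref{prop:base}(1) then gives
\[
\frac1{t_n}\sum_i\ell_1^{\rho_n'}(c_i)\to k(m-1)\varepsilon,\qquad
\frac1{t_n}\sum_i\ell_N^{\rho_n'}(c_i)\to-k\varepsilon.
\]
The pull-back of $\mu'$ has an atom on each $c_i$. By Lemma \ref{lem:atom}, we also have
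\[
\frac1{t_n}\sum_i\ell_2^{\rho'_n}(c_i)\to k(m-1)\varepsilon.
\]
Finally, $0=\ell_1+\dots+\ell_N\geq\ell_1+\ell_2+(N-2)\ell_N$. Summing over the $c_i$ and passing to the limit, we obtain $2(m-1)\leq N-2$. That is, $N\geq2m=2d-2$.
\end{proof}

\begin{remark}
For $d=4$, the eigenvalues of $c$ in the family $\rho_t$ grow at rates proportional to $(2,-1,-1)$. After the atoms are added, a realization in dimension four would need the rates $(2,2,-1,-1)$, whose sum is not zero. The construction requires $m\geq3$, since the map $H$ of Lemma \ref{lem:onewall} uses two distinct eigenvectors $e_2$ and $e_m$. This agrees with Theorem \ref{intro:three}.
\end{remark}

\end{document}
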